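# Existence Theory for the k–ε System with Unequal Prandtl Numbers: Turbulent Bursts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two transport equations of the $k$–$\varepsilon$ turbulence model, without molecular viscosity, in dimension $d\le 3$. The two unknowns diffuse at different rates, so their ratio, on which the eddy viscosity depends, obeys no maximum principle. We construct global weak solutions for large data with laminar regions and prove that turbulence propagates at finite speed. The result covers the unmodified equations with the Launder–Spalding constants in any prescribed bounded Lipschitz mean flow. In a fluid at rest, it covers every ratio of Prandtl numbers in $(1/2,2)$. In this range it solves the existence problem for Barenblatt's model of turbulent bursts, whose Cauchy theory was confined to equal Prandtl numbers. We also bound the growth of a burst from both sides. For the standard constants, the width reached by a plane burst lies between multiples of $t^{0.304}$ and $t^{0.309}$.

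## 1 Introduction

This paper develops a weak existence theory for the transport equations of the $k$–$\varepsilon$ model on $\mathbb R^d$, $d\in\{1,2,3\}$. The unknowns are the turbulent kinetic energy $k$ and its dissipation rate $\varepsilon$. The problem is specified by:

- Diffusion constants $\alpha,\beta>0$.
- Reaction constants $c_1>0$ and $c_2\ge1$.
- A given mean velocity $u(t,x)$ and a given strain intensity $G(t,x)\ge0$.

The system is

$$
\begin{cases}
\partial_tk+u\cdot\nabla k=\alpha\operatorname{div}(\nu\nabla k)+G\nu-\varepsilon,\\[2pt]
\partial_t\varepsilon+u\cdot\nabla\varepsilon=\beta\operatorname{div}(\nu\nabla\varepsilon)+c_1Gk-c_2\,\varepsilon^2/k,
\end{cases}
\qquad \nu:=\frac{k^2}{\varepsilon}.
\tag{1.1}
$$

The standard model of Launder and Spalding [16] has $\alpha=C_\mu/\sigma_k$, $\beta=C_\mu/\sigma_\varepsilon$ and $G=\frac12C_\mu|\nabla u+\nabla u^T|^2$, where

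$$
C_\mu=0.09,\qquad \sigma_k=1,\qquad \sigma_\varepsilon=1.3,\qquad c_1=1.44,\qquad c_2=1.92.
\tag{1.2}
$$

The case $u=0$, $G=0$ is Barenblatt's model of a turbulent burst [2].

The pair $z=(k,\varepsilon)$ takes values in the cone $\mathcal C:=(0,\infty)^2\cup\{0\}$, whose vertex is the laminar state. At the vertex, every monomial $k^p\varepsilon^q$ is assigned the value zero. Since the diffusion degenerates there, gradients are defined by truncation, as in [3].

**Definition 1.1.** A measurable map $z\colon(0,\infty)\times\mathbb R^d\to\mathcal C$ is a weak solution of System (1.1) with datum $z_0=(k_0,\varepsilon_0)$ if the following hold for every $T>0$.

1. The functions $k$, $\varepsilon$, $\nu$ and $\varepsilon^2/k$ belong to $L^\infty(0,T;L^2(\mathbb R^d))$.
2. There are measurable fields $\nabla k,\nabla\varepsilon$, vanishing where $z=0$, with $\sqrt\nu\,\nabla k,\sqrt\nu\,\nabla\varepsilon\in L^2((0,T)\times\mathbb R^d)$. For every $\Phi\in C_c^1((0,\infty)^2)$, the distributional gradient of $\Phi(z)$ is $\Phi_k(z)\nabla k+\Phi_\varepsilon(z)\nabla\varepsilon$.
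3. For every $\varphi\in C_c^\infty([0,\infty)\times\mathbb R^d)$,

$$
\begin{aligned}
\int k_0\varphi(0)+\iint k\big(\partial_t\varphi+\operatorname{div}(u\varphi)\big)&=\iint\alpha\nu\nabla k\cdot\nabla\varphi-(G\nu-\varepsilon)\varphi,\\
\int \varepsilon_0\varphi(0)+\iint \varepsilon\big(\partial_t\varphi+\operatorname{div}(u\varphi)\big)&=\iint\beta\nu\nabla \varepsilon\cdot\nabla\varphi-\Big(c_1Gk-c_2\frac{\varepsilon^2}k\Big)\varphi.
\end{aligned}
\tag{1.3}
$$

The fields in item 2 are uniquely determined by $z$. Our results are stated in full in Theorems 1.5 and 1.6, and may be summarised as follows.

**Theorem 1.2.** *Suppose either that the constants are those of (1.2) and the mean flow is bounded and Lipschitz, or that $u=0$, $G=0$ and $1/2<\alpha/\beta<2$. Then System (1.1) has a global weak solution whenever $0\le k_0\in L^2(\mathbb R^d)$ and $\varepsilon_0$ lies between two positive multiples of $k_0$. If the datum has compact support, then so does the solution on every bounded time interval.*

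### 1.1 Motivation and Background Literature

The $k$–$\varepsilon$ model is among the most widely used closures in computational fluid dynamics. Its analysis has followed three lines.

- **Bursts.** For $\alpha=\beta$ and $c_2>3/2$, Barenblatt, Galerkina and Luneva [2] found explicit self-similar solutions with compact support. Bertsch, Dal Passo and Kersner [4] proved existence and studied the large-time behaviour, for $d=1$ and $\alpha=\beta$. For $\alpha\ne\beta$, Hulshof [12] obtained self-similar solutions by perturbing the explicit ones. Bouffandeau, Bresch, Desjardins and Grenier [5] studied a scalar equation which imitates the fronts of the model.
- **Modified equations.** Lewandowski and Mohammadi [17] proved existence and positivity for the $\varphi$–$\theta$ model and for a modified $k$–$\varepsilon$ model. See also [9, 22], and [25] for a discussion of positivity.
- **Short times.** Mathiaud [21] constructed local smooth solutions of the system coupled to the mean flow, for strictly positive data. Yuan and Qin [26] treated a compressible version.

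There is a global theory for Kolmogorov's two-equation model; see Bulíček and Málek [6] and the account in [8]. In that model the frequency $\omega=\varepsilon/k$ has its own diffusion equation and satisfies a maximum principle. System (1.1) shares this feature when $\alpha=\beta$, but the standard constants give $\alpha/\beta=1.3$. To our knowledge, global existence for general data with $\alpha\neq\beta$ has remained open, even for $d=1$ and $u=0$.

### 1.2 Contribution

We remove the assumption of equal Prandtl numbers without altering the equations. In dimensions up to three, we obtain:

1. Global weak solutions for large data with laminar regions;
2. Finite speed of propagation;
3. Upper and lower bounds for the growth of a burst, whose exponents nearly coincide for the standard constants;
4. Global smooth positive solutions on the torus when molecular viscosity is retained.

The mean flow is prescribed throughout. We do not treat the coupling to the momentum equation, or the uniqueness of weak solutions.

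### 1.3 Method

The difficulty is visible in the equation for the ratio $\omega=\varepsilon/k$:

$$
\partial_t\omega+u\cdot\nabla\omega=\frac{\beta}{k^2}\operatorname{div}(k^2\nu\nabla\omega)+(\beta-\alpha)\frac\omega k\operatorname{div}(\nu\nabla k)+(c_1-1)G-(c_2-1)\omega^2 .
$$

If $\alpha\ne\beta$, the second term on the right is of top order and has no sign. Yet $\nu=k/\omega$ calls for a lower bound on $\omega$, and $\varepsilon^2/k=k\omega^2$ calls for an upper bound.

#### The Weighted Ratio

We replace pointwise bounds on $\omega$ by an integral bound on

$$
H(k,\varepsilon):=k\varepsilon\,(\omega^s+\omega^{-s}).
\tag{1.4}
$$

Set

$$
\sigma:=\max\Big\{\frac\alpha\beta,\frac\beta\alpha\Big\},\qquad\lambda:=\frac{\alpha+\beta}{|\alpha-\beta|}=\frac{\sigma+1}{\sigma-1}\in(1,\infty].
$$

The exponent $s$ is chosen to secure three properties.

- **A1.** If $1<s<\lambda$, the diffusion dissipates $H$, whatever the size of $\nu$.
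- **A2.** If $G\equiv0$ or $s(c_1-1)\ge c_1+1$, the reaction terms produce at most a multiple of $H$.
- **A3.** If $s>3$, each non-linearity in (1.1) is bounded by $\sqrt H$ and is continuous on the sublevel sets of $H$, including at the laminar state.

For the constants (1.2), all three hold with $s=6$.

Integrals of quotients of powers, and the discriminant condition behind A1, are classical for the Gierer–Meinhardt system [18, 20]. The point here is that A1 is compatible with A2 and A3. Once the estimate is localised, finite speed of propagation follows from the energy method [1], in the form based on Stampacchia's lemma [13].

#### The Viscous Approximation

We approximate by restoring the molecular viscosity. To keep the approximate solutions positive, we estimate $k^2e^{\delta\omega}$, in the spirit of the exponential Lyapunov functions of [11]. This bounds $\omega$ by a multiple of $\log(1/k)$ plus a square-integrable error. The resulting inequality for $\log(1/k)$ has linear growth, which prevents $k$ from vanishing.

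### 1.4 Main Theorems

**Hypothesis 1.3.**

- **(H1)** $\sigma<2$.
- **(H2)** $u\in L^\infty(0,\infty;W^{1,\infty}(\mathbb R^d))$ and $0\le G\in L^\infty((0,\infty)\times\mathbb R^d)$.
- **(H3)** Either $G\equiv0$ or $\sigma<c_1$.

Under (H1) and (H3), we can fix $s$ such that

$$
3<s<\lambda,\qquad\text{and}\qquad s(c_1-1)\ge c_1+1\ \text{ if }G\not\equiv0 .
\tag{1.5}
$$

**Hypothesis 1.4.** The datum $z_0\colon\mathbb R^d\to\mathcal C$ is measurable and $H_0:=\int H(z_0)\,dx<\infty$.

We measure the turbulent region by

$$
\begin{aligned}
R(T)&:=\inf\big\{\varrho>0: z=0\text{ a.e. in }(0,T)\times\{|x|>\varrho\}\big\},\\
V(T)&:=\operatorname*{ess\,sup}_{0<t<T}\,\big|\{k(t)>0\}\big|.
\end{aligned}
$$

**Theorem 1.5.** *Under Hypotheses 1.3 and 1.4, System (1.1) has a global weak solution. There are constants $C,N$, independent of $z_0$ and $T$, such that*

$$
\operatorname*{ess\,sup}_{0<t<T}\int H(z(t))\,dx\le Ce^{NT}H_0 .
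\tag{1.6}
$$

*If $z_0$ vanishes outside the ball $B_{R_0}$, then*

$$
R(T)\le R_0+\|u\|_\infty T+C\big(T^2e^{NT}H_0\big)^{\frac1{d+4}} .
\tag{1.7}
$$

**Theorem 1.6.** *Let $u=0$, $G=0$, $\sigma<2$ and $1<c_2<2$. Let $k_0\ge0$ be bounded, non-trivial and zero outside $B_{R_0}$, and let $\varepsilon_0$ lie between two positive multiples of $k_0$. Then the solution of Theorem 1.5 satisfies the following for $T\ge1$, with positive constants independent of $T$.*

1. *The turbulent volume obeys*
$$
V(T)\ge c\,T^{d\mu},\qquad \mu:=\frac{2c_2-3}{(c_2-1)(d+2)} .
$$
2. *Whenever*
$$
m>1,\qquad 1<\gamma<\frac1{c_2-1},\qquad \gamma(\gamma+1)m^2<(\lambda^2-1)(m-1),
\tag{1.8}
$$
*the radius obeys*
$$
R(T)\le R_0+C\Big(\int_0^T(1+t)^{1-\gamma}\,dt\Big)^{\frac m{2m+d}} .
$$

**Remark 1.7.** The number $\mu$ is the exponent of the self-similar solutions for $\alpha=\beta$. By item 1, a burst spreads without bound if $c_2>3/2$. If $c_2<3/2$ and $\sigma<3/2$, then $\lambda>5$ and (1.8) holds with $m=2$ and some $\gamma>2$. The burst then remains in a fixed ball for all time.

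For the constants (1.2), we have $\lambda^2-1=520/9$, and (1.8) holds with $m=1.043$ and $\gamma=1.0869$. Hence $cT^{\mu_-}\le R(T)\le CT^{\mu_+}$ with the following exponents.

| $d$ | $\mu_-$ | $\mu_+$ |
|---|---|---|
| 1 | 0.304 | 0.309 |
| 2 | 0.228 | 0.234 |
| 3 | 0.182 | 0.188 |

**Remark 1.8.** In the regime $\alpha\ge\beta$, the threshold in (H1) agrees with the formal analysis of fronts by Cazalbou, Spalart and Bradshaw [7]. A travelling wave of the diffusive part of (1.1), entering the laminar state, satisfies $\varepsilon=Ck^{\alpha/\beta}$. It therefore reaches zero at a finite distance exactly when $\alpha<2\beta$. We do not prove that finite propagation fails beyond this threshold, and the restriction $\beta<2\alpha$ may be technical.

#### Structure

- Section 2 introduces the viscous approximation, whose solvability is proved in Appendix A.
- Section 3 establishes Properties A1–A3 and the local energy inequality.
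- Section 4 constructs the weak solution.
- Section 5 proves finite speed of propagation and completes the proof of Theorem 1.5.
- Section 6 proves Theorem 1.6.

#### Notation and Preliminaries

For positive $k,\varepsilon$ we write

$$
\omega:=\frac\varepsilon k,\qquad\theta:=\frac k\varepsilon,\qquad D:=|\nabla\log k|^2+|\nabla\log\varepsilon|^2 .
$$

Positive constants $c,C$ may change from line to line. We use three standard results.

*Stampacchia's lemma* [14, Ch. II, Lemma B.1]. Let $J\colon[\varrho_0,\infty)\to[0,\infty)$ be non-increasing and let $K,b,\kappa>0$. Suppose that $J(\varrho')\le K(\varrho'-\varrho)^{-b}J(\varrho)^{1+\kappa}$ whenever $\varrho'>\varrho\ge\varrho_0$. Then $J(\varrho_0+L)=0$, where $L^b=2^{b(1+\kappa)/\kappa}KJ(\varrho_0)^\kappa$.

*The Gagliardo–Nirenberg inequalities* [10]. For $1\le r<2$,

$$
\|f\|_{L^2(\mathbb R^d)}\le C\|\nabla f\|_{L^2(\mathbb R^d)}^{a}\|f\|_{L^r(\mathbb R^d)}^{1-a},\qquad \frac ad=(1-a)\Big(\frac1r-\frac12\Big).
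\tag{1.9}
$$

On a ball $B$,

$$
\int_B|f|^{2+2/d}\le C\big(\|\nabla f\|_{L^2(B)}^2+\|f\|_{L^1(B)}^2\big)\|f\|_{L^1(B)}^{2/d}.
\tag{1.10}
$$

*The Aubin–Lions–Simon lemma* [23, Corollary 4]. A bounded sequence in $L^2(0,T;H^1(B))$ whose time derivatives are bounded in $L^1(0,T;H^{-2}(B))$ is pre-compact in $L^2((0,T)\times B)$.

## 2 The Viscous Approximation

Let $\eta>0$ and let $\mathbb T$ be a flat torus of dimension $d$. With molecular viscosity $\eta$, the model becomes

$$
\begin{cases}
\partial_tk+u\cdot\nabla k=\operatorname{div}\big((\eta+\alpha\nu)\nabla k\big)+G\nu-\varepsilon,\\[2pt]
\partial_t\varepsilon+u\cdot\nabla\varepsilon=\operatorname{div}\big((\eta+\beta\nu)\nabla\varepsilon\big)+c_1Gk-c_2\,\varepsilon^2/k.
\end{cases}
\tag{2.1}
$$

**Theorem 2.1.** *Let $u$ and $G\ge0$ be smooth on $[0,\infty)\times\mathbb T$, and assume (H1) and (H3). For every smooth datum with values in $(0,\infty)^2$, System (2.1) has a unique smooth solution $z\colon[0,\infty)\times\mathbb T\to(0,\infty)^2$.*

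The proof is given in Appendix A.

We now fix the approximating sequence. Let $\mathbb T_n$ be the cube $[-2n,2n]^d$ with opposite faces identified. Choose $\chi\in C_c^\infty(B_2;[0,1])$ equal to one on $B_1$, and put $\chi_n(x)=\chi(x/n)$. Let $f^{(n)}$ denote the standard mollification of $f$ at scale $1/n$. The datum is mollified in $x$, while $u$ and $G$ are extended by zero to negative times and mollified in $(t,x)$. Set

$$
u_n:=\chi_nu^{(n)},\qquad G_n:=\chi_nG^{(n)},\qquad z_{0,n}:=\chi_nz_0^{(n)}+n^{-d}(1,1).
$$

The functions $u_n$, $\operatorname{div}u_n$ and $G_n$ are uniformly bounded and converge almost everywhere to $u$, $\operatorname{div}u$ and $G$. Moreover, $|u_n|\le\|u\|_\infty$.

Let $z_n=(k_n,\varepsilon_n)$ be the solution of (2.1) on $\mathbb T_n$ with these data and $\eta=1/n$. A subscript $n$ on a function of $z$ denotes evaluation along $z_n$. We regard $z_n$ as a function on the cube, so it is defined on any fixed ball for large $n$.

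## 3 A Weighted Ratio Energy

### 3.1 Admissible Monomials

**Definition 3.1.** A monomial $F=k^p\varepsilon^q$ is *admissible* if

$$
pq<0\qquad\text{and}\qquad(\alpha-\beta)^2|pq|<4\alpha\beta\,(p+q-1).
\tag{3.1}
$$

An *admissible energy* is a finite sum $E(t,z)=\sum_la_l(t)F_l(z)$, where the $F_l=k^{p_l}\varepsilon^{q_l}$ are admissible and $0\le a_l\in C^1([0,\infty))$. Its *source* is

$$
\mathcal S[E]:=\sum_lF_l\Big(a_l'+a_l(p_l+c_1q_l)G\theta-a_l(p_l+c_2q_l)\omega\Big).
$$

The second condition in (3.1) says that $p+q>1$ and $|pq|<(\lambda^2-1)(p+q-1)$.

**Lemma 3.2.** *If $F=k^p\varepsilon^q$ is admissible, then the quadratic form*

$$
Q_{\alpha,\beta}(X,Y):=\alpha p(p-1)|X|^2+(\alpha+\beta)pq\,X\cdot Y+\beta q(q-1)|Y|^2
$$

*is positive definite. So is $Q_{1,1}$, and $F$ is convex on $\mathcal C$.*

*Proof.* One exponent is negative and the other exceeds one, so $p(p-1)$ and $q(q-1)$ are positive. Furthermore,

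$$
4\alpha\beta\,p(p-1)q(q-1)-(\alpha+\beta)^2p^2q^2=|pq|\big(4\alpha\beta(p+q-1)-(\alpha-\beta)^2|pq|\big)>0 .
$$

The same identity with $\alpha=\beta=1$ shows that $Q_{1,1}$ is positive definite. The Hessian of $F$, evaluated on $(\xi_1,\xi_2)$, is $FQ_{1,1}(\xi_1/k,\xi_2/\varepsilon)$. Thus $F$ is convex on the open quadrant. It is homogeneous of degree $p+q>1$, so it is also convex on each ray from the origin. ∎

### 3.2 The Energy Dissipation Inequality

**Proposition 3.3.** *Let $z$ be a smooth positive solution of (2.1) on $[0,T)\times\mathbb T$, and let $E$ be an admissible energy. For every smooth function $\phi(t,x)$,*

$$
\begin{aligned}
\frac d{dt}\int E\phi^2+c\int\nu ED\phi^2\le{}& C\int\nu E|\nabla\phi|^2+\int\big(\mathcal S[E]+E\operatorname{div}u\big)\phi^2\\
&+\int E\,(\partial_t+u\cdot\nabla+\eta\Delta)(\phi^2).
\end{aligned}
\tag{3.2}
$$

*Moreover, $W:=\sqrt{\nu E}$ satisfies*

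$$
|\nabla W|^2\le C\nu ED .
\tag{3.3}
$$

*The constants depend only on $\alpha$, $\beta$ and the exponents in $E$.*

*Proof.* Write $X=\nabla\log k$ and $Y=\nabla\log\varepsilon$. For $F=k^p\varepsilon^q$, the chain rule gives

$$
\begin{aligned}
(\partial_t+u\cdot\nabla)F={}&\eta\Delta F+\operatorname{div}\big(\nu F(\alpha pX+\beta qY)\big)-\eta FQ_{1,1}(X,Y)-\nu FQ_{\alpha,\beta}(X,Y)\\
&+F\big((p+c_1q)G\theta-(p+c_2q)\omega\big).
\end{aligned}
$$

If $F$ is admissible, Lemma 3.2 gives $Q_{1,1}\ge0$ and $Q_{\alpha,\beta}\ge2cD$ for some $c>0$. Multiply the identity by $\phi^2$ and integrate by parts. By Young's inequality, the divergence term contributes

$$
-2\int\nu F\phi\,\nabla\phi\cdot(\alpha pX+\beta qY)\le c\int\nu FD\phi^2+C\int\nu F|\nabla\phi|^2 .
$$

Summing over the monomials of $E$ with the weights $a_l$ proves (3.2). Inequality (3.3) follows from $|\nabla\nu|\le C\nu\sqrt D$ and $|\nabla E|\le CE\sqrt D$. ∎

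### 3.3 Bounding the Non-Linearities

The next lemma contains Properties A1–A3.

**Lemma 3.4.** *Let $s$ satisfy (1.5).*

1. *Both $H$ and $\nu^2$ are admissible energies.*
2. *One has $\mathcal S[H]\le C(1+G)H$.*
3. *For each $M>0$, the set $\mathcal K_M:=\{z\in\mathcal C:H(z)\le M\}$ is compact. Each function $f\in\{k,\varepsilon,\nu,\varepsilon^2/k\}$ is continuous on $\mathcal K_M$ and satisfies $f^2\le H$.*

*Proof.* Write $H=H_++H_-$, where

$$
H_+=k^{1-s}\varepsilon^{1+s}=k^2\omega^{1+s},\qquad H_-=k^{1+s}\varepsilon^{1-s}=k^2\omega^{1-s}.
$$

Both monomials have $p+q=2$ and $|pq|=s^2-1<\lambda^2-1$. For $\nu^2=k^4\varepsilon^{-2}$, we have $p+q=2$ and $|pq|=8<\lambda^2-1$. This proves item 1.

By considering $\omega\ge1$ and $\omega\le1$ separately, we see that

$$
k^2\omega^r\le H\qquad\text{for }1-s\le r\le1+s .
\tag{3.4}
$$

In $\mathcal S[H_+]$, the term containing $\omega$ is negative, because $1-s+c_2(1+s)\ge2$. In $\mathcal S[H_-]$, the term containing $G\theta$ is non-positive by (1.5). The two remaining terms are multiples of $G\theta H_+=Gk^2\omega^s$ and $\omega H_-=k^2\omega^{2-s}$. Item 2 now follows from (3.4).

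The squares of the four functions in item 3 are $k^2\omega^r$ with $r=0,2,-2,4$. Since $s>3$, these exponents lie strictly between $1-s$ and $1+s$. Hence $f^2\le H$, and in particular $\mathcal K_M$ is bounded. It is closed because $H\to\infty$ at every non-zero point of the boundary of the quadrant.

Continuity needs to be checked only at the origin. Each of the four squares can be written as $H_\pm^{\,b}k^{2(1-b)}$ for a suitable sign and some $b\in[0,1)$. This tends to zero as $z\to0$ within $\mathcal K_M$. ∎

### 3.4 Uniform Estimates

We call an admissible energy $E$ *decreasing* if $\mathcal S[E]+E\operatorname{div}u_n\le0$ for every $n$, where the source is formed with $G_n$. By Lemma 3.4, there is $N>0$ such that $e^{-Nt}H$ is decreasing.

**Proposition 3.5.** *Let $E$ be a decreasing energy with $E_0:=\int_{\mathbb R^d}E(0,z_0)<\infty$. Then, for every $T>0$,*

$$
\limsup_{n\to\infty}\Big(\sup_{t\le T}\int_{\mathbb T_n}E_n+\int_0^T\!\!\int_{\mathbb T_n}\nu_nE_nD_n\Big)\le CE_0 .
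\tag{3.5}
$$

*If $z_0$ vanishes outside $B_{R_0}$, then for every $\varrho>R_0$,*

$$
\int_{\mathbb T_n\setminus B_\varrho}E(0,z_{0,n})\to0 .
\tag{3.6}
$$

*Proof.* Let $F$ be an admissible monomial of degree $m>1$. Convexity and homogeneity give $F(z+z')\le2^{m-1}(F(z)+F(z'))$. Together with Jensen's inequality, this yields

$$
F(z_{0,n})\le2^{m-1}\big(F(z_0)^{(n)}+n^{-dm}\big).
$$

Since $n^{-dm}|\mathbb T_n|\to0$, we obtain (3.6) and $\limsup_n\int E(0,z_{0,n})\le CE_0$. Estimate (3.5) then follows from (3.2) with $\phi=1$. ∎

Taking $E=e^{-Nt}H$, we find

$$
\limsup_{n\to\infty}\Big(\sup_{t\le T}\int_{\mathbb T_n}H_n+\int_0^T\!\!\int_{\mathbb T_n}\nu_nH_nD_n\Big)\le Ce^{NT}H_0 .
\tag{3.7}
$$

## 4 Convergence to the Limiting System

Throughout this section, $\mathcal Q=(0,T)\times B$, where $T>0$ and the ball $B$ are arbitrary.

### 4.1 Compactness

**Proposition 4.1.** *Along a subsequence, $z_n$ converges almost everywhere to a map $z\colon(0,\infty)\times\mathbb R^d\to\mathcal C$ which satisfies (1.6). For each $f\in\{k,\varepsilon,\nu,\varepsilon^2/k\}$, one has $f(z_n)\to f(z)$ in $L^1(\mathcal Q)$.*

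*Proof.* Let $\Phi\in C_c^\infty((0,\infty)^2)$. At points where $z_n\in\operatorname{supp}\Phi$, the diffusivities and reaction terms in (2.1) are uniformly bounded, and $|\nabla z_n|^2\le C\nu_nH_nD_n$. By (3.7), the sequence $\Phi(z_n)$ is bounded in $L^2(0,T;H^1(B))$. The chain rule gives

$$
\partial_t\Phi(z_n)=\operatorname{div}\big((\eta+\alpha\nu_n)\Phi_k(z_n)\nabla k_n+(\eta+\beta\nu_n)\Phi_\varepsilon(z_n)\nabla\varepsilon_n\big)+g_n ,
$$

where $|g_n|\le C(1+\nu_nH_nD_n)$. The field under the divergence is bounded in $L^2(\mathcal Q)$, and $g_n$ is bounded in $L^1(\mathcal Q)$. Since $L^1(B)\subset H^{-2}(B)$ for $d\le3$, the Aubin–Lions–Simon lemma shows that $\Phi(z_n)$ is pre-compact in $L^2(\mathcal Q)$.

For $M>1$, the set $\mathcal K_M\cap\{|z|\ge1/M\}$ is a compact subset of $(0,\infty)^2$. Choose $\zeta\in C_c^\infty((0,\infty)^2;[0,1])$ equal to one on this set. Then

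$$
|z_n-\zeta(z_n)z_n|\le\frac1M\quad\text{on }\{H_n\le M\},\qquad |\mathcal Q\cap\{H_n>M\}|\le\frac CM .
$$

The sequence $\zeta(z_n)z_n$ is pre-compact in $L^2(\mathcal Q)$, and $M$ is arbitrary. Therefore $(z_n)$ is totally bounded for convergence in measure on $\mathcal Q$. A diagonal argument gives a subsequence converging almost everywhere on $(0,\infty)\times\mathbb R^d$ to a limit $z$.

Extend $H$ by $+\infty$ to the non-zero boundary points of the quadrant. The extension is lower semi-continuous, so Fatou's lemma and (3.7) give (1.6). In particular, $z\in\mathcal C$ almost everywhere.

Outside a subset of $\mathcal Q$ of measure at most $C/M$, both $z_n$ and $z$ lie in $\mathcal K_M$, where $f$ is uniformly continuous. Thus $f(z_n)\to f(z)$ in measure on $\mathcal Q$. Since $f^2\le H$, this sequence is bounded in $L^2(\mathcal Q)$, and Vitali's theorem gives convergence in $L^1(\mathcal Q)$. ∎

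### 4.2 Convergence

**Proposition 4.2.** *The limit $z$ is a weak solution of System (1.1).*

*Proof.* Item 1 of Definition 1.1 follows from (1.6) and Lemma 3.4.

Let $\Xi_n:=\sqrt{\nu_n}\,\nabla z_n$, extended by zero outside the cube. Since $k^2,\varepsilon^2\le H$, we have $|\Xi_n|^2\le\nu_nH_nD_n$. Along a further subsequence, $\Xi_n\rightharpoonup\Xi$ in $L^2((0,T)\times\mathbb R^d)$ for every $T$. Define $\nabla z:=\Xi/\sqrt\nu$ where $z\ne0$, and $\nabla z:=0$ elsewhere.

For $\Phi\in C_c^1((0,\infty)^2)$, the map $z\mapsto\Phi'(z)/\sqrt{\nu(z)}$ extends by zero to a bounded continuous function on the closed quadrant. Consequently,

$$
\nabla\Phi(z_n)=\frac{\Phi'(z_n)}{\sqrt{\nu_n}}\,\Xi_n\rightharpoonup\Phi'(z)\nabla z\qquad\text{in }L^1(\mathcal Q).
$$

This proves item 2.

Next, Proposition 4.1 implies $\sqrt{\nu_n}\to\sqrt\nu$ in $L^2(\mathcal Q)$. Hence

$$
\nu_n\nabla z_n=\sqrt{\nu_n}\,\Xi_n\rightharpoonup\sqrt\nu\,\Xi=\nu\nabla z\qquad\text{in }L^1(\mathcal Q).
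$$

The last equality also holds on the laminar set, where both sides vanish.

Now test (2.1) with $\varphi\in C_c^\infty([0,\infty)\times\mathbb R^d)$, for large $n$. The viscous term $n^{-1}\iint z_n\Delta\varphi$ tends to zero. The transport and reaction terms converge by Proposition 4.1 and the bounded almost everywhere convergence of $u_n$, $\operatorname{div}u_n$ and $G_n$. Finally, $z_{0,n}\to z_0$ in $L^1_{\rm loc}$. This yields (1.3). ∎

The subsequence and its limit are fixed from now on.

## 5 Finite Speed of Propagation

To pass to the limit in (3.2), we need strong convergence of the first term on its right-hand side.

**Lemma 5.1.** *Let $E$ be an admissible energy for which the left-hand side of (3.5) is finite. Then $W_n=\sqrt{\nu_nE_n}$ converges strongly in $L^2(\mathcal Q)$ to $W=\sqrt{\nu E}$, and $\nabla W_n\rightharpoonup\nabla W$ in $L^2(\mathcal Q)$.*

*Proof.* On $\{z\ne0\}$, continuity gives $W_n\to W$ almost everywhere. On $\mathcal Q\cap\{z=0\}$, the factor $\nu_n$ tends to zero in measure and $E_n$ is bounded in $L^1$. Thus $W_n\to0=W$ in measure there.

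By the Cauchy–Schwarz inequality, $\int_BW_n\le(\int_B\nu_n)^{1/2}(\int_BE_n)^{1/2}$, which is bounded uniformly in $t\le T$ and $n$. By (3.3), $\nabla W_n$ is bounded in $L^2(\mathcal Q)$. Inequality (1.10) therefore bounds $W_n$ in $L^{2+2/d}(\mathcal Q)$, and both assertions follow. ∎

**Theorem 5.2.** *Let $z_0$ vanish outside $B_{R_0}$, and let $E$ be a decreasing energy with $E_0<\infty$. Suppose that there are $m>1$ and a positive continuous function $h$ such that*

$$
\nu(z)\le h(t)\,E(t,z)^{1/m}\qquad\text{for }t\ge0,\ z\in\mathcal C .
\tag{5.1}
$$

*Then, writing $\mathcal H:=\int_0^Th\,dt$,*

$$
R(T)\le R_0+\|u\|_\infty T+C\big(\mathcal H^mE_0\big)^{\frac1{d+2m}} .
$$

*The constant depends only on $d,m,\alpha,\beta$ and the exponents in $E$.*

*Proof.* Put $U=\|u\|_\infty$ and

$$
J(\varrho):=\int_0^T\!\!\int_{|x|>\varrho+Ut}W^2\,dx\,dt .
$$

Given $\varrho'>\varrho>R_0$, choose a smooth non-decreasing function $\psi$ which vanishes on $(-\infty,\varrho]$, equals one on $[\varrho',\infty)$ and satisfies $\psi'\le2/(\varrho'-\varrho)$. Let $\phi(t,x)=\psi(|x|-Ut)$. For large $n$, this is a smooth function on $[0,T]\times\mathbb T_n$, and $\partial_t\phi+u_n\cdot\nabla\phi\le0$.

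Integrate (3.2) in time and let $n\to\infty$. The initial term vanishes by (3.6), and the term containing $\eta$ vanishes by (3.5). Since $\nabla\phi$ has bounded support, Lemma 5.1 gives convergence of $\iint W_n^2|\nabla\phi|^2$. On the left-hand side we use (3.3), Fatou's lemma and weak lower semi-continuity. The result is

$$
\operatorname*{ess\,sup}_{0<t<T}\int E\phi^2+\int_0^T\!\!\int|\nabla W|^2\phi^2\le C\Theta,\qquad\Theta:=\frac{J(\varrho)}{(\varrho'-\varrho)^2}.
\tag{5.2}
$$

By (3.5), the same inequality holds with $\phi=1$ and $\Theta=E_0$. We treat the two cases together.

Set $f=W\phi^2$ and $r=2m/(m+1)\in(1,2)$. Condition (5.1) gives $W^r\le h^{r/2}E$. Since $\phi^{2r}\le\phi^2$ and $|\nabla f|^2\le2|\nabla W|^2\phi^2+8W^2|\nabla\phi|^2$, we obtain

$$
\|f(t)\|_{L^r}^2\le Ch(t)\,\Theta^{1+1/m},\qquad\int_0^T\|\nabla f\|_{L^2}^2\,dt\le C\Theta .
$$

For this $r$, the exponent in (1.9) is $a=d/(d+2m)$. Put $\kappa=2/(d+2m)$, so that $1-a=m\kappa$. Inequality (1.9) and Hölder's inequality in time give

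$$
\int_0^T\|f\|_{L^2}^2\,dt\le C\,\Theta^a\big(\mathcal H\,\Theta^{1+1/m}\big)^{1-a}=C\mathcal H^{m\kappa}\Theta^{1+\kappa}.
$$

The two choices of $\phi$ therefore yield

$$
J(\varrho)\le C\mathcal H^{m\kappa}E_0^{1+\kappa},\qquad J(\varrho')\le\frac{C\mathcal H^{m\kappa}}{(\varrho'-\varrho)^{2(1+\kappa)}}\,J(\varrho)^{1+\kappa}.
$$

By Stampacchia's lemma, $J(\varrho+L)=0$ for every $\varrho>R_0$, where $L=C(\mathcal H^mE_0)^{\kappa/2}$. Finally, (5.1) shows that $W$ vanishes only where $z=0$. ∎

*Proof of Theorem 1.5.* Existence and (1.6) are given by Propositions 4.1 and 4.2. Since $\nu^2\le H$, Theorem 5.2 applies with $E=e^{-Nt}H$, $m=2$ and $h(t)=e^{Nt/2}$. This proves (1.7). ∎

## 6 The Growth of a Burst

In this section the assumptions of Theorem 1.6 are in force. In particular, $u_n=0$ and $G_n=0$.

### 6.1 The Lower Bound

We estimate the integral of the eddy viscosity in two ways. The balance laws bound it from below. The dissipation of $\nu^2$ bounds it from above in terms of the turbulent volume.

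**Lemma 6.1.** *For almost every $t>0$,*

$$
\int\nu(t)\,dx\ge c\,(1+t)^{1-\frac1{c_2-1}} .
$$

*Proof.* Let $M_1(t)=\int k$ and $M_2(t)=\int\varepsilon$. By (1.7), we may use test functions in (1.3) which depend only on time on the support of $z$. Thus $M_1,M_2$ have locally Lipschitz representatives with positive initial values, and

$$
M_1'=-M_2,\qquad M_2'=-c_2\int\frac{\varepsilon^2}k .
$$

The Cauchy–Schwarz inequality gives

$$
M_2^2\le M_1\int\frac{\varepsilon^2}k,\qquad M_1^2\le M_2\int\nu .
\tag{6.1}
$$

As long as $M_1>0$, the quotient $\bar\omega=M_2/M_1$ therefore satisfies $\bar\omega'\le-(c_2-1)\bar\omega^2$. With $\tau(t)=1+(c_2-1)\bar\omega(0)t$, it follows that

$$
\bar\omega\le\frac{\bar\omega(0)}\tau,\qquad M_1\ge M_1(0)\,\tau^{-\frac1{c_2-1}} .
$$

In particular, $M_1$ never vanishes. The second inequality in (6.1) now gives $\int\nu\ge M_1\tau/\bar\omega(0)$. ∎

**Lemma 6.2.** *For every $T>0$,*

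$$
\int_0^T\!\!\int t\nu\,dx\,dt\le C\,T\,V(T)^{1+2/d}.
$$

*Proof.* The energy $\nu^2$ is admissible and bounded by $H$. By Lemma 5.1, $w_n:=\nu_n^{3/2}$ converges to $w:=\nu^{3/2}$ strongly in $L^2(\mathcal Q)$, and the gradients converge weakly. Hence $\nu_n^2\to\nu^2$ in $L^1(\mathcal Q)$ as well.

Since $c_2<2$,

$$
\mathcal S[t^3\nu^2]=3t^2\nu^2-(4-2c_2)t^3\omega\nu^2\le3t^2\nu^2 .
$$

Apply (3.2) and (3.3) to $E=t^3\nu^2$, with $\phi\in C_c^\infty(\mathbb R^d)$ equal to one on $B_{R(T)+1}$. Integrating in time and letting $n\to\infty$, we obtain

$$
\int_0^T\!\!\int t^3|\nabla w|^2\le C\int_0^T\!\!\int t^2\nu^2 .
\tag{6.2}
$$

Write $V=V(T)$ and $I_p=\int_0^T\!\int(t\nu)^p$, which is finite for $p=1,2,3$. Inequality (1.9) with $r=1$, combined with $\|w\|_{L^1}\le V^{1/2}\|w\|_{L^2}$, gives $\int w^2\le CV^{2/d}\int|\nabla w|^2$ for almost every $t<T$. By (6.2) and Hölder's inequality,

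$$
I_3\le CV^{2/d}I_2\le CV^{2/d}I_3^{2/3}(TV)^{1/3}.
$$

Consequently, $I_1\le I_3^{1/3}(TV)^{2/3}\le CTV^{1+2/d}$. ∎

*Proof of Theorem 1.6, item 1.* For $T\ge1$, integrate the bound of Lemma 6.1 against $t\,dt$ over $(T/2,T)$. Lemma 6.2 then gives $V(T)^{1+2/d}\ge cT^{2-1/(c_2-1)}$, which is the claim. ∎

### 6.2 The Upper Bound

In the absence of diffusion, $\theta=k/\varepsilon$ grows linearly in time. We build this growth into the energy.

*Proof of Theorem 1.6, item 2.* Let $m,\gamma$ satisfy (1.8), and set

$$
j:=\gamma m,\qquad i:=\min\{j-1,m\},\qquad\ell:=j-i,\qquad\delta:=m-(c_2-1)j .
$$

Then $0<i\le m<j$, $\ell\ge1$ and $\delta>0$. Define

$$
E(t,z):=k^m\theta^i\big(\theta^\ell+\vartheta(t)^\ell\big),\qquad\vartheta(t):=\frac{\delta(1+t)}\ell .
$$

The two monomials in $E$ are $k^{m+j}\varepsilon^{-j}$ and $k^{m+i}\varepsilon^{-i}$. Both are admissible, since

$$
i(m+i)<j(m+j)=\gamma(\gamma+1)m^2<(\lambda^2-1)(m-1).
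$$

For both, $p+c_2q\ge\delta$. Since $(\vartheta^\ell)'=\delta\vartheta^{\ell-1}$, we find

$$
\mathcal S[E]\le\delta\,k^m\theta^{i-1}\big(\theta\vartheta^{\ell-1}-\theta^\ell-\vartheta^\ell\big)\le0 .
$$

The last step uses $\theta\vartheta^{\ell-1}\le\max\{\theta,\vartheta\}^\ell$. Thus $E$ is decreasing, and the assumptions on $z_0$ give $E_0<\infty$.

The exponents $m-i$ and $j-m$ are non-negative and sum to $\ell$. Therefore

$$
E\ge k^m\theta^i\,\theta^{m-i}\vartheta^{j-m}=\nu^m\vartheta^{j-m}.
$$

This is (5.1) with $h=\vartheta^{1-\gamma}$, and Theorem 5.2 completes the proof. ∎

## Appendix A. Global Solvability of the Viscous System

We first record a maximum estimate which needs no upper bound on the diffusivity.

**Lemma A.1.** *Let $T<\infty$, and let $w$, $u$ and $A\ge\eta$ be smooth on $[0,T)\times\mathbb T$, with $\operatorname{div}u$ bounded. Suppose that*

$$
\partial_tw+u\cdot\nabla w-\operatorname{div}(A\nabla w)\le Kw_++g,
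$$

*where $K\ge0$ and $g\in L^\infty(0,T;L^2(\mathbb T))$. Then $w$ is bounded above.*

*Proof.* Put $v=e^{-K't}w$, where $K'=K+\eta+\|\operatorname{div}u\|_\infty$. For $h\ge\max w(0)_+$, let

$$
v_h=(v-h)_+,\qquad y(t)=\|v_h(t)\|_{L^2}^2,\qquad J(h)=\sup_{t<T}|\{v(t)>h\}| .
$$

Test the inequality for $v$ with $v_h$. Since $H^1(\mathbb T)\subset L^6(\mathbb T)$,

$$
\tfrac12y'+\eta\|v_h\|_{H^1}^2\le\|g\|_{L^2}\|v_h\|_{L^6}J(h)^{1/3}\le\tfrac\eta2\|v_h\|_{H^1}^2+CJ(h)^{2/3}.
$$

The same embedding gives $y\le CJ(h)^{2/3}\|v_h\|_{H^1}^2$. If $J(h)>0$, we deduce that

$$
y'+cJ(h)^{-2/3}y\le CJ(h)^{2/3}.
$$

As $y(0)=0$, this implies $y\le CJ(h)^{4/3}$, which also holds if $J(h)=0$. Hence $(h'-h)^2J(h')\le CJ(h)^{4/3}$ for $h'>h$. By Stampacchia's lemma, $J$ vanishes for large $h$. ∎

*Proof of Theorem 2.1.* The principal part of (2.1) is diagonal and positive, and the coefficients are smooth on $(0,\infty)^2$. The local theory for quasi-linear parabolic systems [24, Ch. 15] gives a unique smooth positive solution on a maximal interval $[0,T)$. Suppose that $T<\infty$. The constants below may depend on $T$, $\eta$ and the data. Write $A=\eta+\alpha\nu$ and $B=\eta+\beta\nu$.

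*Step 1: upper bounds.* Proposition 3.3 and Lemma 3.4 apply on $[0,T)$. With Grönwall's lemma, they give $\sup_{t<T}\int H<\infty$. In particular, $G\nu$ and $Gk$ belong to $L^\infty(0,T;L^2)$. Applying Lemma A.1 to each equation, we obtain $k,\varepsilon\le K_0$ for some constant $K_0$.

*Step 2: an exponential bound on the ratio.* Choose $\delta>0$ with $|\alpha-\beta|\delta K_0\le2\eta$, and set

$$
\Psi:=k^2e^{\delta\omega},\qquad X:=\nabla\log k,\qquad Z:=X+\delta\nabla\omega .
$$

Then $\Psi_k=(2-\delta\omega)\Psi/k$ and $\Psi_\varepsilon=\delta\Psi/k$. Since $\nabla(\Psi/k)=(\Psi/k)Z$, we have

$$
\nabla\Psi_k=\frac\Psi k\big(X+(1-\delta\omega)Z\big),\qquad\nabla\Psi_\varepsilon=\frac{\delta\Psi}kZ,\qquad\delta\nabla\varepsilon=k\big(Z-(1-\delta\omega)X\big).
$$

Using $\nu\omega=k$, we find

$$
\begin{aligned}
A\nabla k\cdot\nabla\Psi_k+B\nabla\varepsilon\cdot\nabla\Psi_\varepsilon
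={}&\nu\Psi\big(\alpha|X|^2+(\alpha-\beta)X\cdot Z+\beta|Z|^2\big)\\
&+\Psi\big(\eta|X|^2-(\alpha-\beta)\delta k\,X\cdot Z+\eta|Z|^2\big).
\end{aligned}
$$

The first bracket is non-negative because $\sigma<2$ implies $(\alpha-\beta)^2\le4\alpha\beta$. The second is non-negative by the choice of $\delta$.

The reaction terms in the equation for $\Psi$ equal

$$
\Psi\big(2G\theta-2\omega+\delta(c_1-1)G-\delta(c_2-1)\omega^2\big)\le C\Psi(1+\theta).
$$

If $\omega\ge1$, then $\Psi\theta\le\Psi$. If $\omega\le1$, then $\Psi\theta\le e^\delta k^2\theta\le e^\delta H$ by (3.4). Therefore

$$
\frac d{dt}\int\Psi\le C\int(\Psi+H),
$$

and so $\sup_{t<T}\int\Psi<\infty$.

*Step 3: lower bounds.* The function $w=-\log k$ satisfies

$$
\partial_tw+u\cdot\nabla w-\operatorname{div}(A\nabla w)=\omega-G\theta-A|\nabla w|^2\le\omega .
$$

Moreover,

$$
\delta\omega=2w+\log\Psi\le2w_++2\sqrt\Psi .
$$

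By Step 2, $\sqrt\Psi\in L^\infty(0,T;L^2)$. Lemma A.1 thus gives $k\ge c>0$, and hence $\omega$ is bounded. The function $-\log\varepsilon$ satisfies the analogous inequality with diffusivity $B$ and right-hand side $c_2\omega$. A further application of Lemma A.1 gives $\varepsilon\ge c>0$.

*Step 4: continuation.* The solution stays in a compact subset of $(0,\infty)^2$. Each equation of (2.1) is therefore a scalar uniformly parabolic equation in divergence form, with bounded coefficients and bounded source. The De Giorgi–Nash estimate [15, Ch. III, §10] bounds $z$ in a Hölder space up to time $T$.

The coefficients are then Hölder continuous. The Schauder estimates for equations in divergence form give a Hölder bound on $\nabla z$, and the classical Schauder estimates bound all higher derivatives in turn [19, Ch. IV]. The solution extends smoothly and positively to $t=T$, and hence beyond it. This contradicts maximality. ∎
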